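\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,tikz,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\spin}{spin}
\newcommand{\pE}{\mathsf{E}}
\newcommand{\pW}{\mathsf{W}}
\newcommand{\pN}{\mathsf{N}}
\newcommand{\pS}{\mathsf{S}}
\newcommand{\pNN}{\mathsf{NN}}
\newcommand{\pSS}{\mathsf{SS}}
\newcommand{\pP}{\mathsf{P}}
\newcommand{\piece}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}
\newcommand{\mat}[1]{\begin{pmatrix}#1\end{pmatrix}}

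\begin{document}

\title{The Super LLT Lattice Model via the Cauchy--Binet Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Curran, Frechette, Yost-Wolff, Zhang, and Zhang that super LLT polynomials are the partition functions of a solvable ribbon lattice model. The partition function is found by following the occupancy of a single site. Each of the three Yang--Baxter equations follows, for all $n$ and all boundary conditions at once, by taking minors in an identity of $3\times3$ matrices. As an application, we derive the super LLT Cauchy identity on a finite lattice.
\end{abstract}

\maketitle

\section{Introduction}

Lascoux, Leclerc, and Thibon \cite{LLT} deformed products of Schur functions by counting $n$-ribbon tableaux according to their spin. Lam \cite{Lam05} extended these \emph{LLT polynomials} to \emph{super LLT polynomials} by allowing vertical as well as horizontal ribbon strips. Building on \cite{CYZZ}, Curran, Frechette, Yost-Wolff, Zhang, and Zhang \cite{CFYZZ} constructed a lattice model for Lam's polynomials. Their main result has two halves:
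\begin{itemize}
\item the partition function of the model is the super LLT polynomial \cite[Theorem 4.1]{CFYZZ}, and
\item for every $n$, the model satisfies three Yang--Baxter equations with explicit $R$-vertex weights \cite[Theorems 5.1--5.3]{CFYZZ}.
\end{itemize}

Most of the work lies in the second half. In \cite{CFYZZ}, the first Yang--Baxter equation is checked on fourteen boundary conditions sorted into five cases, and similar analyses are sketched for the other two. Corteel, Gitlin, Keating, and Meza \cite{CGKM} verify the Yang--Baxter equation for a closely related colored model in an appendix. Aggarwal, Borodin, and Wheeler \cite{ABW} obtain a more general equation by fusing the $R$-matrix of a quantum affine superalgebra, and the supersymmetric model of Gitlin and Keating \cite{GK} is a degeneration of their model.

In this paper, we prove both halves, with the same weights, without fusion, induction on $n$, or a list of boundary conditions. As observed in \cite{CFYZZ}, the boundary of the Yang--Baxter equation freezes all but one strand of the $R$-vertex. Our point is that, whatever the frozen strands carry, the weights remaining at each of the three vertices are the minors of a $2\times2$ matrix, up to a common scalar. By the Cauchy--Binet formula it is then enough to treat a single particle, and this amounts to multiplying $3\times3$ matrices. For the first half, one argument handles horizontal and vertical rows together. They differ only in whether a particle arrives at a site before or after a particle leaves it.

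Several ingredients are known. Writing six-vertex weights as minors is the classical free-fermion condition; see \cite{BBF} for its Yang--Baxter equation and \cite{Nap} for its relation to nonintersecting paths. Equations of Yang--Baxter type between $3\times3$ block matrices go back to Korepanov; see \cite{KKS}. The description of ribbon strips by the order of their heads is taken from Lam \cite{Lam08}, who uses it to give elementary operator proofs of symmetry and of the Cauchy identity, without an $R$-matrix. We include a proof of that description. The only results we quote are the Cauchy--Binet formula and the abacus rule for adding one ribbon.

Section \ref{sec:background} fixes notation for tableaux. In Section \ref{sec:model} we define the model and compute its partition function, and in Section \ref{sec:solvable} we prove solvability. Section \ref{sec:cauchy}, which is not needed for the main result, deduces the super LLT Cauchy identity of \cite{CFYZZ} without the Heisenberg algebra.

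\section{Background on Ribbon Tableaux}\label{sec:background}

Fix $n\ge1$. Young diagrams are drawn in English notation, and the cell $(i,j)$ lies on the diagonal of \emph{content} $j-i$. An \emph{$n$-ribbon} $R$ is a connected skew shape with $n$ cells and no $2\times2$ square. Its \emph{head} is its top right cell, whose content we call $h(R)$. Thus $R$ meets $n$ consecutive diagonals once each, and every cell other than the head is followed in $R$ by its upper or its right neighbor. The \emph{spin} of $R$ is its number of rows minus one, and the spin of a tiling is the sum of the spins of its ribbons.

A tiling of $\lambda/\mu$ by $n$-ribbons is a \emph{horizontal strip} if no head lies directly below a cell of $\lambda/\mu$. It is a \emph{vertical strip} if its transpose is a horizontal strip.

\begin{defn}
Let $A$ and $A'$ be finite alphabets, and totally order their union. A \emph{super ribbon tableau} $T$ of shape $\lambda/\mu$ is a chain of partitions from $\mu$ to $\lambda$ with one step for each letter, taken in increasing order. Each step is tiled as a horizontal strip if its letter is in $A$, and as a vertical strip if its letter is in $A'$. The \emph{super LLT polynomial} is
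\[
\G_{\lambda/\mu}(X/Y;q)=\sum_T q^{\spin(T)}x^{\wt(T)}(-y)^{\wt'(T)},
\]
where $\wt(T)$ and $\wt'(T)$ count the ribbons carrying each letter of $A$ and of $A'$.
\end{defn}

Given $r\ge0$, we encode a partition $\mu$ by placing particles on the sites $\mu_i+r+1-i$ of $\Z$, for $i\ge1$. Let $\chi_\mu\colon\Z\to\{0,1\}$ be the indicator function of these sites. If $\ell(\mu)\le r$, all nonpositive sites are occupied, and the occupied positive sites are the parts of $\mu+\rho_r$, where $\rho_r=(r,\dots,2,1)$.

The classical \emph{abacus rule} (see \cite[I.1, Example 8]{Mac}) says that adding an $n$-ribbon $R$ is the same as making one particle jump from a site $k$ to a vacant site $k+n$. Here $h(R)=k+n-r-1$, and $\spin(R)$ is the number of particles jumped over. Indeed, a skew shape $\lambda/\mu$ occupying rows $i,\dots,i'$ is a ribbon exactly when $\lambda_{p+1}=\mu_p+1$ for $i\le p<i'$, that is, when particle $p+1$ of $\lambda$ sits on the site of particle $p$ of $\mu$.

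\section{The Ribbon Lattice Model for Super LLT Polynomials}\label{sec:model}

The model lives on a rectangular grid. Each vertical edge carries a bit. Each horizontal edge consists of $n$ strands and carries a binary word of length $n$, read from top to bottom. A $1$ is a particle, drawn in \cite{CFYZZ} as an arrow pointing up or left, and $|\pi|$ denotes the number of $1$s in a word $\pi$.

\begin{defn}\label{def:weights}
Each row has a type, $H$ or $V$, and a parameter $u$. A vertex with north and south bits $p_N,p_S$ has weight $0$ unless its east and west words have the forms $p_E\,\pi$ and $\pi\,p_W$, for bits $p_E,p_W$ and a common word $\pi$ of length $n-1$, and
\begin{align*}
m&:=p_N+p_W=p_S+p_E\in\{0,1\}&&\text{in type }H,\\
m&:=p_N-p_E=p_S-p_W\in\{0,1\}&&\text{in type }V.
\end{align*}
In that case its weight is $u^{p_E}q^{sm}$, where $s=|\pi|$.
\end{defn}

Written out, these are the weights of \cite[Section 4]{CFYZZ}, where $\pi$ labels the straight edges and $p_E,p_W$ label the twisted edge:
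\[
\begin{array}{c|cccccc}
\text{label}&\mathrm{SW}&\mathrm{NS}&\mathrm{SE}&\mathrm{NW}&\mathrm{EW}&\mathrm{NE}\\
p_Np_Ep_Sp_W&1010&0011&1111&0000&1100&0101\\\hline
H&q^s&q^s&0&1&q^su&q^su\\
V&q^s&1&u&1&u&0
\end{array}
\]
Given labels on the boundary, a \emph{state} is a labelling of the interior edges for which no vertex has weight $0$. Its weight is the product of its vertex weights, and the \emph{partition function} $Z$ is the sum of the weights of all states.

\begin{defn}
Let $r\ge\ell(\lambda)$ and $M\ge\lambda_1+r$. The system $\mathcal B_{\lambda/\mu}(X/Y)$ has columns $1,\dots,M$ from left to right, and one row for each letter, increasing downward. A letter $i\in A$ gives a row of type $H$ with parameter $x_i$, and a letter $i'\in A'$ gives a row of type $V$ with parameter $-y_{i'}$. The side boundaries are empty. The particles on the top and bottom boundaries are at $\mu+\rho_r$ and $\lambda+\rho_r$, respectively.
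\end{defn}

\begin{theorem}[{\cite[Theorem 4.1]{CFYZZ}}]\label{thm:Z}
For every skew shape $\lambda/\mu$ and every total order on $A\cup A'$,
\[
Z\bigl(\mathcal B_{\lambda/\mu}(X/Y)\bigr)=\G_{\lambda/\mu}(X/Y;q).
\]
\end{theorem}

We first turn a strip into a sequence of jumps, and then describe those jumps one site at a time.

\begin{lemma}\label{lem:order}
A ribbon tiling of $\lambda/\mu$ is a horizontal (respectively vertical) strip if and only if its ribbons can be added to $\mu$ in strictly increasing (respectively decreasing) order of $h$, with a partition at every step.
\end{lemma}

\begin{proof}
Transposition reverses the order of the ribbons, so we treat horizontal strips only. Suppose the ribbons can be added in increasing order. A cell of $\lambda/\mu$ directly above the head of $R$ would belong to $R$ or to an earlier ribbon. This is impossible, since its content is $h(R)+1$.

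Conversely, in a horizontal strip each head is the highest cell of $\lambda/\mu$ on its diagonal, because a higher one would force the cell above the head into $\lambda/\mu$. In particular, the heads have distinct contents. Let $h(R)<h(R')$. Then $R$ is higher than $R'$ on every diagonal they share: this holds on the last such diagonal, which is $h(R)$, and the difference of their row indices is never zero and changes by at most one between consecutive diagonals.

Now let $(i,j)\in R$. If $(i-1,j)\in R'$, then $(i,j)$ is not a head, so $(i,j+1)\in R$. If $(i,j-1)\in R'$, then this cell has content less than $h(R')$, so $(i-1,j-1)\in R'$. Either way $R'$ is higher than $R$ on some diagonal, a contradiction. So the upper and left neighbors of a cell never lie in a later ribbon, and every step gives a partition.
\end{proof}

\begin{prop}\label{prop:strips}
Strips of shape $\lambda/\mu$ are in bijection with finitely supported sequences $\eps\in\{0,1\}^{\Z}$ such that, for all $k$,
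\begin{align}
m_k&:=\chi_\mu(k)+\eps_{k-n}=\chi_\lambda(k)+\eps_k\in\{0,1\}&&\text{for horizontal strips},\label{eq:H}\\
m_k&:=\chi_\mu(k)-\eps_k=\chi_\lambda(k)-\eps_{k-n}\in\{0,1\}&&\text{for vertical strips}.\label{eq:V}
\end{align}
The strip has $\sum_k\eps_k$ ribbons and spin $\sum_ks_km_k$, where $s_k=\sum_{k-n<l<k}\eps_l$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:order} and the abacus rule, a strip is a set of jumps $k\to k+n$ that legally turn $\chi_\mu$ into $\chi_\lambda$ when made in increasing (respectively decreasing) order of $k$. Put $\eps_k=1$ if the jump from $k$ is made, and $\eps_k=0$ otherwise.

Watch the site $k$. Only two jumps can change it: an arrival from $k-n$ and a departure to $k+n$. The arrival comes first in increasing order, and the departure comes first in decreasing order. The successive occupancies of the site are therefore $\chi_\mu(k)$, then $m_k$, then $\chi_\lambda(k)$. So \eqref{eq:H}, respectively \eqref{eq:V}, says exactly that all jumps are legal and the result is $\chi_\lambda$. The $s_k$ jumps that pass over $k$ are all made during the middle stage, so this site contributes $s_km_k$ to the spin.
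\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Z}]
Every vertex conserves particles. In any state, each level of vertical edges therefore carries $r$ particles, and encodes a partition with at most $r$ rows and $M-r$ columns. Hence it suffices to treat one row, with two such partitions $\mu$ on top and $\lambda$ on the bottom.

Neighboring words in the row overlap in $n-1$ letters, so they are windows of a single sequence $\eps$: the word east of column $k$ is $\eps_k\eps_{k-1}\cdots\eps_{k-n+1}$. Extend $\eps$ by zeros. The side boundaries say that $\eps$ is supported in $[1,M-n]$. The sequence of any strip of shape $\lambda/\mu$ is also supported there, since all sites $k\le0$ stay full and all sites $k>M$ stay empty while the strip is added. In column $k$ we have
\[
(p_N,p_E,p_S,p_W)=(\chi_\mu(k),\eps_k,\chi_\lambda(k),\eps_{k-n}),\qquad s=s_k .
\]
Thus Definition \ref{def:weights} imposes \eqref{eq:H} or \eqref{eq:V} and gives the weight $u^{\eps_k}q^{s_km_k}$. For $k\notin[1,M]$ these conditions hold automatically and $s_k=0$. Proposition \ref{prop:strips} now gives a weight-preserving bijection between states and strips.
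\end{proof}

\begin{example}
Take $n=r=4$, $\mu=(4,1)$ and $\lambda=(8,6,4,3)$ in a row of type $H$. The jumps start at $1,2,5,8$, and the positive sites with $m_k=1$ are $1,2,4,5,6,8,9,12$. At these sites $s_k=0,1,2,1,1,1,1,0$, so the weight is $q^7u^4$.
\end{example}

\section{Solvability of the Model}\label{sec:solvable}

An \emph{$R$-vertex} is a crossing of two rows. It carries words $I,J,K,L$ on its upper right, lower right, lower left and upper left edges. We regard it as a word $\pP_1\cdots\pP_n$ in the \emph{pieces} $\pP_k=\piece{L_k}{I_k}{K_k}{J_k}$. Its weight is $0$ unless every piece is one of
\[
\pE=\piece0000,\quad \pW=\piece1111,\quad \pNN=\piece1100,\quad
\pSS=\piece0011,\quad \pN=\piece1001,\quad \pS=\piece0110 .
\]

\begin{defn}\label{def:R}
Let rows $i$ and $j$ have parameters $u$ and $v$, and let their types, in this order, be $HH$, $VV$ or $HV$. The weight of a word of pieces is the product of the following weights over its pieces:
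\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccc}
&\pE&\pW&\pNN&\pSS&\pN&\pS\\\hline
HH&u&v&u&v&0&q^{-\sigma}(u-q^{-\theta}v)\\
VV&v&u&u&v&q^{\sigma'}(v-q^{\theta}u)&0\\
HV&q^{2(n-1)-\theta}u+v&0&q^{\sigma''}u&q^{\sigma''}v&q^{\sigma''}v&q^{\sigma''}u
\end{array}
\]
For a given piece, $\theta$ is twice the number of later pieces equal to it, and
\begin{align*}
\sigma&=\#\{\text{earlier }\pNN\}+\#\{\text{later }\pSS\}+\#\{\text{other }\pW\},\\
\sigma'&=\#\{\text{earlier }\pSS\}+\#\{\text{later }\pNN\}+\#\{\text{other }\pW\},\\
\sigma''&=\#\{\text{earlier }\pSS\}+\#\{\text{later }\pNN\}+\#\{\text{other }\pS\}.
\end{align*}
\end{defn}

\begin{rmk}
Substituting $x$ for the parameter of an $H$ row and $-y$ for that of a $V$ row gives the weights of \cite[Section 5]{CFYZZ}, up to an irrelevant overall factor $(-1)^n$ in type $VV$. The last term of $\sigma''$ is printed there as the number of all $\pS$ pieces. It must be read as excluding the piece itself, since otherwise the equation below fails already for $n=1$.
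\end{rmk}

\begin{theorem}[{\cite[Theorems 5.1--5.3]{CFYZZ}}]\label{thm:YBE}
In each of the types $HH$, $VV$ and $HV$, for every $n\ge1$ and all labels on the six boundary edges,
\begin{equation}\label{eq:YBE}
Z\left(\begin{tikzpicture}[baseline=-3,scale=.5]
\draw (-3,1)--(-1,-1)--(1,-1) (-3,-1)--(-1,1)--(1,1) (0,-2)--(0,2);
\node[fill=white,inner sep=2pt] at (-2,0){$R$};
\node[fill=white,inner sep=2pt] at (0,1){$i$};
\node[fill=white,inner sep=2pt] at (0,-1){$j$};
\end{tikzpicture}\right)
=Z\left(\begin{tikzpicture}[baseline=-3,scale=.5]
\draw (3,1)--(1,-1)--(-1,-1) (3,-1)--(1,1)--(-1,1) (0,-2)--(0,2);
\node[fill=white,inner sep=2pt] at (2,0){$R$};
\node[fill=white,inner sep=2pt] at (0,1){$j$};
\node[fill=white,inner sep=2pt] at (0,-1){$i$};
\end{tikzpicture}\right).
\end{equation}
\end{theorem}

We work over $\mathbb Q(q,u,v)$. For a square matrix $g$, let $\Lambda g$ be the matrix of all its minors. Its rows and columns are indexed by subsets, written as strings of bits. The empty minor is $1$, and subsets of different sizes give $0$. The Cauchy--Binet formula states that
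\[
\Lambda(gg')=\Lambda g\cdot\Lambda g'.
\]
If $g$ is $2\times2$, then $\Lambda g$ is a table of six-vertex weights: it gives $1$ for no particles, an entry of $g$ for one particle, and $\det g$ for two. For the block diagonal $3\times3$ matrix $g\oplus1$, the matrix $\Lambda(g\oplus1)$ applies $\Lambda g$ to bits $1,2$ and fixes bit $3$. Likewise, $\Lambda(1\oplus g)$ applies $\Lambda g$ to bits $2,3$ and fixes bit $1$.

The weights of Section \ref{sec:model} have this form. Fix $\pi$, put $t=q^{|\pi|}$, and index columns by $(p_S,p_E)$ and rows by $(p_W,p_N)$. The weights of a vertex with parameter $u$ are then the entries of $\Lambda F(t)$, where
\begin{equation}\label{eq:F}
F(t)=\mat{t&tu\\t&tu}\ \text{ in type }H,\qquad
F(t)=\mat{1&0\\t&u}\ \text{ in type }V.
\end{equation}
We write $F_i$ and $F_j$ for these matrices in rows $i$ and $j$. The next lemma shows that the first and last pieces of an $R$-vertex also have this form. For a piece, we index columns by $(J_k,I_k)$ and rows by $(K_k,L_k)$, so the one-particle pieces are arranged as $\left(\begin{smallmatrix}\pSS&\pS\\\pN&\pNN\end{smallmatrix}\right)$.

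\begin{lemma}\label{lem:piece}
Let $\beta$ be a word of $n-1$ pieces with $\wt(\beta)\ne0$. Let $I,J,K,L$ be its edge words, and put $(a,b,c,d)=(q^{|I|},q^{|J|},q^{|K|},q^{|L|})$. Then for every piece $\pP$,
\[
\wt(\beta\pP)=e\wt(\beta)\,\Lambda(G/e)_{\pP},\qquad
\wt(\pP\beta)=e\wt(\beta)\,\Lambda(G'/e)_{\pP},
\]
where
\[
\begin{array}{c|c|c|c|c}
&\kappa&e&G&G'\\\hline
HH&\dfrac da=\dfrac bc&u&\mat{\kappa v&(u-\kappa^2v)/d\\0&u}&\mat{v&(u-\kappa^2v)/b\\0&\kappa u}\rule[-16pt]{0pt}{38pt}\\
VV&\dfrac da=\dfrac bc&v&\mat{v&0\\c(v-\kappa^2u)&\kappa u}&\mat{\kappa v&0\\a(v-\kappa^2u)&u}\rule[-16pt]{0pt}{38pt}\\
HV&ab=cd&\kappa^2u+v&c\mat{v&\kappa u\\v&\kappa u}&a\mat{\kappa v&\kappa u\\v&u}\rule[-16pt]{0pt}{38pt}
\end{array}
\]
\end{lemma}

\begin{proof}
Let $\#$ count pieces of $\beta$. Then
\begin{align*}
|I|&=\#\pW+\#\pNN+\#\pS,&|J|&=\#\pW+\#\pSS+\#\pN,\\
|L|&=\#\pW+\#\pNN+\#\pN,&|K|&=\#\pW+\#\pSS+\#\pS.
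\end{align*}
In the three types, $\beta$ contains no $\pN$, no $\pS$, and no $\pW$, respectively. So $\kappa$ equals $q^{-\#\pS}$, $q^{\#\pN}$, and $q^{n-1-\#\pE}$, respectively. Besides supplying a factor $u$, $v$ or $0$ where Definition \ref{def:R} shows one, a new piece affects the weight in three ways.
\begin{enumerate}
\item Over the pieces with binomial weight, $\theta$ takes the values $0,2,4,\dots$, wherever those pieces stand. One more of them, at either end, therefore contributes the next binomial. This is $u-\kappa^2v$, $v-\kappa^2u$, or $\kappa^2u+v$, respectively.
\item The new piece may carry its own power of $q$. In type $HH$ this is $1/d$ at the back and $1/b$ at the front. In the other two types it is $c$ at the back and $a$ at the front.
\item The new piece either fixes the statistic $\sigma$, $\sigma'$ or $\sigma''$ of every old piece, or raises all of them by one, which multiplies the weight by $\kappa$. The latter happens in type $HH$ for $\pW$, for $\pSS$ at the back, and for $\pNN$ at the front. In type $VV$ (respectively $HV$) it happens for $\pW$ (respectively $\pS$), for $\pNN$ at the back, and for $\pSS$ at the front.
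\end{enumerate}
Thus the one-particle pieces multiply $\wt(\beta)$ by the entries of $G$ at the back and of $G'$ at the front. At either end, $\pE$ multiplies it by $e$, and $\pW$ multiplies it by $\kappa v$, $\kappa u$ or $0$, respectively. This last factor equals $\det(G)/e=\det(G')/e$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:YBE}]
Delete the first bits of the two boundary words on the right and the last bits of the two on the left. What remains is a quadruple $I,J,K,L$, that is, a word $\beta$ of $n-1$ pieces. Each vertex in the column copies its word $\pi$ from one side to the other. So on the left of \eqref{eq:YBE}, the upper and lower vertices have $\pi=I$ and $\pi=J$, and the $R$-vertex is $\beta\pP$ for some piece $\pP$. On the right they have $\pi=L$ and $\pi=K$, and the $R$-vertex is $\pP\beta$. If $\wt(\beta)=0$ both sides vanish, so we may apply Lemma \ref{lem:piece}.

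Regard the other six boundary bits as an input (south, lower right, upper right) and an output (lower left, upper left, north). On the left of \eqref{eq:YBE}, the lower vertex acts on bits $1,2$, then the upper vertex on bits $2,3$, and then $\pP$ on bits $1,2$. On the right, $\pP$ acts on bits $2,3$, then the lower vertex on bits $1,2$, and then the upper vertex on bits $2,3$. Summing over the interior edges is matrix multiplication. By the Cauchy--Binet formula, the two sides are therefore $e\wt(\beta)$ times corresponding minors of the two sides of
\begin{equation}\label{eq:3x3}
\bigl((G/e)\oplus1\bigr)\,C=C'\,\bigl(1\oplus(G'/e)\bigr),
\end{equation}
where $C=(1\oplus F_i(a))(F_j(b)\oplus1)$ and $C'=(1\oplus F_j(d))(F_i(c)\oplus1)$.

It remains to multiply out \eqref{eq:3x3}. We use $b=\kappa c$ and $d=\kappa a$ in the first two types. In the third we use $ab=cd=\kappa$ and write $f=ac\kappa u/e$.
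\[
\begin{array}{c|c|c|c}
&C&C'&\text{both sides of \eqref{eq:3x3}}\\\hline
HH&\mat{b&bv&0\\ab&abv&au\\ab&abv&au}&\mat{c&cu&0\\cd&cdu&dv\\cd&cdu&dv}&\mat{c&cv&u/\kappa-\kappa v\\ab&abv&au\\ab&abv&au}\rule[-22pt]{0pt}{50pt}\\
VV&\mat{1&0&0\\b&v&0\\ab&av&u}&\mat{1&0&0\\c&u&0\\cd&du&v}&\mat{1&0&0\\c&\kappa u&0\\ab&av&u}\rule[-22pt]{0pt}{50pt}\\
HV&\mat{1&0&0\\\kappa&av&au\\\kappa&av&au}&\mat{c&cu&0\\c&cu&0\\\kappa&\kappa u&v}&\mat{c&fv&fu\\c&fv&fu\\\kappa&av&au}\rule[-22pt]{0pt}{50pt}
\end{array}
\]
Equal matrices have equal minors, so \eqref{eq:YBE} holds for all boundary labels.
\end{proof}

\begin{cor}[Lam \cite{Lam05}]
The polynomial $\G_{\lambda/\mu}(X/Y;q)$ is unchanged by permuting $X$, by permuting $Y$, or by changing the total order on $A\cup A'$.
\end{cor}

\begin{proof}
This is the usual train argument. Attach an $R$-vertex to the left of two adjacent rows of types $HH$, $VV$ or $HV$, and move it to the right end by Theorem \ref{thm:YBE}. This exchanges the rows. At either end the empty boundary forces the $R$-vertex to be $\pE^n$, whose nonzero weight cancels. Now apply Theorem \ref{thm:Z}.
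\end{proof}

\section{Implications of Solvability for the Cauchy Identity}\label{sec:cauchy}

The following identity is proved in \cite[Section 3]{CFYZZ} from the action of a Heisenberg algebra on Fock space. We deduce it from the $HV$ equation by changing one side boundary, in the spirit of the lattice proofs in \cite{BMN,CGKM,GK}. Put $\Pi(\xi)=\prod_{t=0}^{n-1}(1-q^{2t}\xi)$.

\begin{theorem}\label{thm:cauchy}
For all partitions $\mu$ and $\nu$, as formal power series,
\[
\sum_\lambda\G_{\lambda/\mu}(X/Y;q)\,\G_{\lambda/\nu}(W/Z;q)
=\Omega\sum_\lambda\G_{\nu/\lambda}(X/Y;q)\,\G_{\mu/\lambda}(W/Z;q),
\]
where
\[
\Omega=\frac{\prod_{i,l}\Pi(x_iz_l)\prod_{j,k}\Pi(y_jw_k)}{\prod_{i,k}\Pi(x_iw_k)\prod_{j,l}\Pi(y_jz_l)}.
\]
\end{theorem}

Consider the vector space with the partitions as an orthonormal basis. Let $U(x)$ and $\widetilde U(x)$ add a horizontal and a vertical strip, respectively, in all possible ways, with weight $q^{\spin}x^{\#\text{ribbons}}$. Let $D(x)$ and $\widetilde D(x)$ be their adjoints. Following \cite{Lam08}, let $\mathbf u_k$ add a ribbon $R$ with $h(R)=k$ and multiply by $q^{\spin(R)}$, giving $0$ if there is no such ribbon. By Lemma \ref{lem:order}, $U(x)$ and $\widetilde U(x)$ are the products of the factors $1+x\mathbf u_k$ in opposite orders, and each matrix entry involves only finitely many factors. Since $\mathbf u_k^2=0$,
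\begin{equation}\label{eq:inverse}
\widetilde U(-x)=U(x)^{-1},\qquad \widetilde D(-x)=D(x)^{-1}.
\end{equation}

Read from bottom to top, a $V$ row with empty sides computes $\widetilde D$. We now show that an $H$ row with a full right boundary computes $U$.

\begin{lemma}\label{lem:full}
Take an $H$ row with parameter $u$ and $M$ columns. Let its left word be $0^n$ and its right word $1^n$, and let its particles be at $\mu+\rho_r$ on the bottom and $\lambda+\rho_{r+n}$ on the top. Its partition function is $\Gamma\langle U(x)\mu,\lambda\rangle$, where
\[
x=q^{2-2n}/u,\qquad \Gamma=(q^{n-1}u)^{M-r}q^{-\binom n2}.
\]
\end{lemma}

\begin{proof}
Define both $\chi_\mu$ and $\chi_\lambda$ using $r$. As in Section \ref{sec:model}, a state is a binary sequence $\eps$, now with $\eps_k=0$ for $k\le0$ and $\eps_k=1$ for $k>M-n$, such that
\[
m_k=\chi_\lambda(k-n)+\eps_{k-n}=\chi_\mu(k)+\eps_k\in\{0,1\}.
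\]
For $k\notin[1,M]$ this holds automatically, with $m_k=1$. The substitution $\eps'_k=1-m_{k+n}$, $m'_k=1-\eps_k$ turns these equations into \eqref{eq:H} for $\eps'$ and $m'$. Moreover, every horizontal strip of shape $\lambda/\mu$ has $m'_k=1$ for $k\le0$, and $m'_k=0$ for $k>M-n\ge\lambda_1+r$. So states correspond bijectively to horizontal strips.

Suppose the strip has $p=\sum_k(1-m_k)$ ribbons. Summing over $1\le k\le M$ gives $\sum\eps_k=M-r-p$. Since the last $n$ of these bits equal $1$, it also gives $\sum s_k=(n-1)(M-r-p)-\binom n2$. If $m_k=0$, the strip has a jump from $k-n$ to $k$, whose spin is $\sum_{k-n<l<k}m'_l=n-1-s_k$. Hence $\sum s_k(1-m_k)=(n-1)p-\spin$, and the weight $u^{\sum\eps_k}q^{\sum s_km_k}$ of the state equals $\Gamma x^pq^{\spin}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cauchy}]
Choose $r\ge\ell(\mu),\ell(\nu)$ and $M\ge\max(\mu_1,\nu_1)+r+2n$. Place an $H$ row with parameter $u$ above a $V$ row with parameter $v$, and attach an $R$-vertex on the left. Put $\mu+\rho_r$ on the bottom, $\nu+\rho_{r+n}$ on the top, $1^n$ on the upper right edge, and $0^n$ on the other side edges. The $R$-vertex must be $\pE^n$, so by Lemma \ref{lem:full} the partition function is
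\[
\prod_{t=0}^{n-1}(q^{2t}u+v)\cdot\Gamma\,\langle U(x)\widetilde D(v)\mu,\nu\rangle .
\]

Move the $R$-vertex to the right end by Theorem \ref{thm:YBE}. The $V$ row is now on top. Its last $n$ north edges are empty and $p_E\le p_N$ at each of its vertices, so its right word is $0^n$. The $R$-vertex must therefore be $\pS^n$, and the partition function is
\[
(q^{n-1}u)^n\cdot\Gamma\,\langle\widetilde D(v)U(x)\mu,\nu\rangle .
\]
Here every intermediate partition $\lambda$ that contributes fits in the lattice. Indeed, the first jump of a vertical strip is its rightmost one, so $\lambda_1\le\nu_1+n$, and by transposition $\ell(\lambda)\le\ell(\mu)+n$.

Comparing the two expressions, with $v=-z$, gives
\[
\widetilde D(-z)U(x)=\Pi(xz)\,U(x)\widetilde D(-z).
\]
Inverting either operator in such a relation inverts the scalar. So by \eqref{eq:inverse}, the scalars for the pairs $(D(w),U(x))$, $(\widetilde D(-z),\widetilde U(-y))$ and $(D(w),\widetilde U(-y))$ are $\Pi(xw)^{-1}$, $\Pi(yz)^{-1}$ and $\Pi(yw)$. The left side of the theorem is
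\[
\Bigl\langle\prod_kD(w_k)\prod_l\widetilde D(-z_l)\prod_iU(x_i)\prod_j\widetilde U(-y_j)\,\mu,\ \nu\Bigr\rangle,
\]
and moving every $D$ and $\widetilde D$ to the right of every $U$ and $\widetilde U$ gives the right side.
\end{proof}

When $\mu=\nu$ is an $n$-core, the sum on the right is $1$, and we recover the product formula of \cite[Corollary 3.3]{CFYZZ}.

\end{document}
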